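\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\hR}{\widehat{R}}

\begin{document}
\title[Immediate extensions and pure-injective hulls]{Maximal immediate extensions and pure-injective hulls of finitely generated modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that each valuation ring $R$, with or without zero-divisors, has an immediate extension which is a maximal valuation ring. Hence its pure-injective hull $\hR$ is a ring. We also determine all commutative rings $R$ such that, for each finitely generated module $M$, $\hR\otimes_RM$ is the pure-injective hull of $M$ and a finite direct sum of modules $\hR/A\hR$. They are the arithmetical rings with finitely many minimal primes whose factor domains have finite character and whose nilradical $N$ satisfies $N^2R_\m=0$ for almost all maximal ideals $\m$.
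\end{abstract}
\maketitle
\bigskip

This paper is concerned with computing the pure-injective hull $\widehat{M}$ of a finitely generated module from the hull $\hR$ of the ring. Let us say that a commutative ring $R$ has \textbf{property (W)} if, for each finitely generated module $M$, the natural map $M\rightarrow\hR\otimes_RM$ is a pure-injective hull and $\hR\otimes_RM$ is a finite direct sum of modules of the form $\hR/A\hR$, with $A$ an ideal. Warfield \cite{War69} established (W) for valuation domains, where $\hR$ is a maximal immediate extension of $R$. Couchot \cite[Theorem 3.1]{Cou06} established it for all valuation rings, working with $\hR$ only as a module. We strengthen Couchot's theorem in two directions.

First, we prove that every valuation ring has an immediate extension $S$ which is a maximal valuation ring (Theorem~\ref{T:ring}). So $\hR\cong S$ is a ring, the decomposition of $\widehat{M}$ is one of $S$-modules, and Warfield's theorem holds in its original form in the presence of zero-divisors. To our knowledge the existence of $S$ is new. It does not follow from the domain case by taking quotients, because some valuation rings are not factors of valuation domains \cite{FuSh89}. Nor can one begin by completing $R$: if $R$ is neither complete nor a domain, its completion is not a valuation ring \cite[Theorem 1.3]{Cou11}. In Krull dimension zero we adapt Kaplansky's method of pseudo-convergent sequences \cite{Kap42}. The general case uses a criterion for maximality from \cite{Cou06} and a deformation argument, whose obstruction vanishes by a theorem of Gabber and Ramero \cite{GaRa03}.

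Second, we find the exact range of validity of Couchot's theorem. A commutative ring $R$ with nilradical $N$ has property (W) if and only if it satisfies the following conditions (Theorem~\ref{T:main}):
\begin{itemize}
\item[(a)] $R$ is arithmetical and has finitely many minimal primes;
\item[(b)] $R/\p$ has finite character for each minimal prime $\p$;
\item[(c)] $N^2R_\m=0$ for almost all maximal ideals $\m$.
\end{itemize}
We call such a ring \textbf{admissible}. Over it, $\widehat{M}\cong\oplus_k\hR/A_k\hR$, where $A_k$ is the annihilator of the exterior power $\Lambda^kM$. In particular the domains with property (W) are the Pr\"ufer domains of finite character. For earlier work on pure-injective modules over Pr\"ufer rings see \cite{War69}, \cite{Fac87} and \cite[Chapter XIII]{FuSa01}. Among arithmetical rings, the first half of (W) for cyclic modules already forces admissibility. We do not classify the non-arithmetical rings which satisfy only the first half of (W); by \cite{War69} all Noetherian rings satisfy that half.

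Throughout, rings are commutative with identity, and ``almost all'' means ``all but finitely many''. A \textbf{valuation ring} is a ring whose ideals form a chain. It is \textbf{maximal} if it is \textbf{linearly compact}, i.e.\ if every family of cosets of ideals with the finite intersection property has a common element. A ring is \textbf{arithmetical} if its localizations at maximal ideals are valuation rings. A domain has \textbf{finite character} if each nonzero element lies in only finitely many maximal ideals.

We use the following facts from \cite{War69}. A module is pure-injective if and only if every finitely solvable system of linear equations is solvable in it. Hence pure-injectivity is preserved by restriction of scalars. Linearly compact modules are pure-injective. If $Y$ is a pure submodule of a pure-injective module $X$, then $X=\widehat{Y}\oplus X'$ with $Y\subseteq\widehat{Y}$. A homomorphism defined on $\widehat{Y}$ is injective if its restriction to $Y$ is a pure embedding.

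\section{The ring structure of $\hR$} \label{S:ring}

In this section $R$ is a valuation ring with maximal ideal $P$. A local ring $S\supseteq R$ is an \textbf{immediate extension} of $R$ if the inclusion is local, it induces an isomorphism of residue fields, and each element of $S$ is a unit multiple of an element of $R$. For domains this is the usual notion. By a \textbf{maximal immediate extension} we mean an immediate extension which is a maximal valuation ring.

\begin{lemma} \label{L:imm}
Let $S$ be an immediate extension of $R$. Then:
\begin{enumerate}
\item $S$ is a valuation ring, it is faithfully flat over $R$, and its ideals are extended from $R$.
\item There is an $R$-linear map $S\rightarrow\hR$ fixing $R$, and each such map is injective.
\item If $S$ is maximal, it is a pure-injective hull of $R$.
\end{enumerate}
\end{lemma}
\textbf{Proof.} $(1)$ The principal ideals of $S$ are the $rS$ with $r\in R$. If $a,r\in R$, $u$ is a unit and $aru=0$, then $ar=0$. So $(0:_Sa)=(0:_Ra)S$. This gives flatness, since finitely generated ideals of $R$ are principal, and a flat local homomorphism is faithfully flat.

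$(2)$ By $(1)$, $R$ is pure in $S$, so such a map $f$ exists. Each element of $S$ can be written $r(1+py)$ with $r\in R$, $p\in P$, $y\in S$. If $f$ kills it, then $r\in rp\hR\cap R=rpR$, whence $r=0$.

$(3)$ Here $S$ is pure-injective, so $S=\hR\oplus X'$. The projection onto $\hR$ is injective by $(2)$. \qed

\bigskip
The next lemma is a form of Weierstrass preparation.

\begin{lemma} \label{L:weier}
Suppose that $P$ is nil. Each nonzero $f\in R[X]$ can be written $f=cuh$, where $c\in R$, $u$ is a unit of $R[X]$, and $h$ is monic with $\deg h\leq\deg f$.
\end{lemma}
\textbf{Proof.} Write $f=cg$, where $\deg g\leq\deg f$ and $g$ has a unit coefficient. Let $e$ be the degree of $g$ modulo $P$. The coefficients of $g$ of index $>e$ generate a nilpotent ideal $I$. The $R$-module $R[X]/(g)$ is generated by the $X^i$ with $i<e$ modulo $I$, and therefore it is generated by them. So some multiple $h=vg$ is monic of degree $e$. Modulo $P$, $v$ is a nonzero constant. As $P$ is nil, $v$ is a unit. \qed

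\begin{proposition} \label{P:nil}
If $P$ is nil, then $R$ has a maximal immediate extension.
\end{proposition}
\textbf{Proof.} Being an immediate extension is transitive and passes to unions of chains. By Lemma~\ref{L:imm}(2) the cardinality of an immediate extension is bounded. So some immediate extension of $R$ has no proper immediate extension, and its maximal ideal is again nil. It is therefore enough to assume that $R$ is not maximal and to construct a proper immediate extension.

\textsl{Step 1.} There is no strictly descending chain of ideals $(A_\alpha)_{\alpha<\omega_1}$. Otherwise pick $r_\alpha\in A_\alpha\setminus A_{\alpha+1}$ and write $r_{\alpha+1}=t_\alpha r_\alpha$ with $t_\alpha\in P$. For some $n$ we have $t_\alpha^n=0$ for infinitely many $\alpha$. Take $n$ such indices $\alpha_1<\dots<\alpha_n$. One of the $t_{\alpha_i}$ divides all the others, so their product is zero. But this product divides $r_{\alpha_n+1}\ne0$, a contradiction.

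Since $R$ is not maximal, there is a chain of cosets with empty intersection. By the above we may take it to be a strictly descending sequence $(x_n+A_n)_{n\in\mathbb{N}}$. Choose $r_n\in A_n\setminus A_{n+1}$ and put $a_n=x_{n+1}$. Then the cosets $a_n+Rr_n$ descend and have empty intersection. Write
\[a_{n+1}=a_n+r_nb_n,\qquad r_{n+1}=r_nt_n\qquad(b_n\in R,\ t_n\in P).\]

\textsl{Step 2.} Let $B=\varinjlim R[X_n]$, with transition maps $X_n\mapsto b_n+t_nX_{n+1}$. Then $B$ is flat, $B/PB=R/P$, and $PB$ is nil. So $B$ is local with maximal ideal $PB$. The element $x=a_n+r_nX_n$ of $B$ does not depend on $n$.

Let $B'$ be any nonzero factor ring of $B$ which is flat over $R$. Then $B'$ is faithfully flat and has residue field $R/P$. The image of $x$ is not in $R$, for otherwise $x-a_n\in r_nB'\cap R=Rr_n$ for all $n$. It remains to choose $B'$ so that each of its elements is a unit multiple of an element of $R$.

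\textsl{Step 3.} Call $f\in R[X_n]$ good if its image in $B$ is a unit multiple of an element of $R$, and bad otherwise. If all polynomials are good, take $B'=B$. If not, let $d$ be the least degree of a bad polynomial, over all $n$. By Lemma~\ref{L:weier}, each bad polynomial of degree $\leq d$ in $R[X_m]$ is a multiple of a monic bad polynomial of degree $d$. The transition maps do not raise degrees. So, for some $n$, we can choose inductively monic bad polynomials $g_m\in R[X_m]$, $m\geq n$, of degree $d$, such that $g_{m+1}$ divides the image of $g_m$. Put
\[B'=\varinjlim R[X_m]/(g_m)=B\Big/\sum_{m\geq n}g_mB.\]
This is a direct limit of free modules, so it is flat. It is nonzero because bad polynomials are non-units of the local ring $B$. Each element of $B'$ is represented by a polynomial of degree $<d$, which is good. \qed

\bigskip
We shall also need to enlarge the residue field. The construction is that of \cite[Chapter IX, Appendix]{Bou83}.

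\begin{lemma} \label{L:resid}
Suppose that $P$ is nil, and let $F'$ be a field extension of $R/P$. There is a maximal valuation ring $R'\supseteq R$, with maximal ideal $PR'$ and residue field $F'$, whose elements are unit multiples of elements of $R$.
\end{lemma}
\textbf{Proof.} To adjoin a transcendental element to the residue field, pass to $R[X]_{PR[X]}$. To adjoin an algebraic element, pass to $R[X]/(g)$, where $g$ is a monic lift of its minimal polynomial. In both cases we get a faithfully flat local algebra with maximal ideal generated by $P$. Each polynomial, taken of degree $<\deg g$ in the second case, is the product of an element of $R$ and a polynomial with a unit coefficient. The latter becomes a unit. So the new ring is a valuation ring with nil maximal ideal, and its elements are unit multiples of elements of $R$. We iterate transfinitely, taking unions at limit ordinals, until the residue field is $F'$. Then we apply Proposition~\ref{P:nil}. \qed

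\bigskip
The general case rests on three known results. We write $\mathbb{L}_{B/A}$ for the cotangent complex of a ring homomorphism $A\rightarrow B$.
\begin{itemize}
\item[(I)] A valuation ring $S$ with nilradical $\mathfrak{n}$ is maximal if $S/\mathfrak{n}$ and $S_{\mathfrak{n}}$ are maximal \cite[Theorem 4.4]{Cou06}.
\item[(II)] Let $K$ be an ideal of $R$ with $K^2=0$, let $S_0$ be an algebra over $R_0=R/K$, let $J$ be an $S_0$-module, and let $c:K\rightarrow J$ be $R_0$-linear. If $\mathrm{Ext}^2_{S_0}(\mathbb{L}_{S_0/R_0},J)=0$, there are a square-zero extension $0\rightarrow J\rightarrow S\rightarrow S_0\rightarrow0$ and a ring homomorphism $R\rightarrow S$ inducing $c$ and $R_0\rightarrow S_0$ (\cite[III.2.1]{Ill71}, or \cite[Tag 08SP]{Stacks}).
\item[(III)] If $V\subseteq W$ is a local inclusion of valuation domains, then $H_i(\mathbb{L}_{W/V})=0$ for $i\geq2$, and $H_1(\mathbb{L}_{W/V})$ is a torsion-free $W$-module (\cite[Theorem 6.5.8]{GaRa03}; the algebraic case is \cite[Theorem 6.3.32]{GaRa03}).
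\end{itemize}

\begin{theorem} \label{T:ring}
Every valuation ring $R$ has a maximal immediate extension $S$, and $S$ is a pure-injective hull of $R$.
\end{theorem}
\textbf{Proof.} By Lemma~\ref{L:imm} only existence has to be proved. Let $N$ be the nilradical of $R$, which is prime. Put $V=R/N$ and $Q=R_N$, and let $F$ be the fraction field of $V$. Let $K$ be the kernel of $R\rightarrow Q$, and put $R_0=R/K$. For $s\notin N$ we have $N=sN$. It follows that $NK=0$, so $K^2=0$ because $K\subseteq N$. It also follows that $NQ$ is the image of $N$. Hence $R_0$ is the inverse image of $V$ under $Q\rightarrow F$.

\textsl{Step 1.} We treat $R_0$. By the theorem of Krull and Kaplansky \cite[Section II.6]{FuSa01}, the domain $V$ has a maximal immediate extension $W$. Let $F'$ be its fraction field. Lemma~\ref{L:resid}, applied to $Q$ and $F'$, gives a maximal valuation ring $Q'\supseteq Q$ with residue field $F'$. Let $S_0$ be the inverse image of $W$ under $Q'\rightarrow F'$. It is a local ring containing $R_0$, with the same residue field.

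Since $F'^{\times}=F^{\times}W^{\times}$, we have $Q'^{\times}=Q^{\times}S_0^{\times}$. So each element of $Q'$ has the form $qu$ with $q\in Q$ and $u\in S_0^{\times}$. If $qu\in S_0$, then $q\in Q\cap S_0=R_0$, because $F\cap W=V$. Thus $S_0$ is an immediate extension of $R_0$. The same description shows that its nilradical is $NQ'=NS_0$ and that its localization at the nilradical is $Q'$. Since $S_0/NS_0=W$, the ring $S_0$ is maximal by (I).

\textsl{Step 2.} Put $J=K\otimes_{R_0}S_0=K\otimes_VW$. We show that $\mathrm{Ext}^2_{S_0}(\mathbb{L}_{S_0/R_0},J)=0$.

The module $K$ is a directed union of cyclic modules, so $J$ is a directed union of cyclic $W$-modules. Hence $J$ is uniserial, and each coset of a proper submodule lies in a cyclic submodule. As $W$ is maximal, $J$ is linearly compact, and so pure-injective, over $W$. Consequently $\mathrm{Ext}^1_W(G,J)=0$ for each flat, i.e.\ torsion-free, $W$-module $G$. Since submodules of free modules are torsion-free, $\mathrm{Ext}^2_W(G,J)=0$ for every $G$.

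The ring $S_0$ is flat over $R_0$ and $S_0\otimes_{R_0}V=W$. By base change \cite[Tag 08QQ]{Stacks} and adjunction,
\[\mathrm{Ext}^2_{S_0}(\mathbb{L}_{S_0/R_0},J)\cong\mathrm{Ext}^2_W(\mathbb{L}_{W/V},J).\]
Write $H_i=H_i(\mathbb{L}_{W/V})$. By (III) there is an exact sequence
\[\mathrm{Ext}^2_W(H_0,J)\rightarrow\mathrm{Ext}^2_W(\mathbb{L}_{W/V},J)\rightarrow\mathrm{Ext}^1_W(H_1,J),\]
and $H_1$ is torsion-free. So both outer terms vanish.

\textsl{Step 3.} Apply (II) with $c(k)=k\otimes1$. We get a local ring $S$, with the residue field of $R$, and a local homomorphism $R\rightarrow S$. It is injective because $c$ and $R_0\rightarrow S_0$ are injective.

Each element of $J$ is a simple tensor $k\otimes y$, and $y$ is a unit multiple of an element of $R_0$. Units of $S_0$ lift to units of $S$. So each element of $J$ is a unit multiple of an element of $K$. An element of $S\setminus J$ can therefore be written $ru+ku'$, with $r\in R\setminus K$, $k\in K$, and $u,u'$ units. Then $k=rp$ for some $p\in P$, and $ru+ku'=r(u+pu')$, where $u+pu'$ is a unit. Hence $S$ is an immediate extension of $R$. Finally $S$ is linearly compact, because $J$ and $S_0$ are. \qed

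\begin{corollary} \label{C:local}
The following assertions hold:
\begin{enumerate}
\item A valuation ring is maximal if and only if it has no proper immediate extension.
\item Let $S$ be a maximal immediate extension of $R$, let $M$ be an $R$-module generated by $n$ elements, and put $A_k=\mathrm{ann}\,\Lambda^kM$. Then $S\otimes_RM\cong\oplus_{k=1}^nS/A_kS$ as $S$-modules. The proper ideals among the $A_k$ form the annihilator sequence of $M$.
\end{enumerate}
\end{corollary}
\textbf{Proof.} $(1)$ If $R$ is maximal, then $\hR=R$ and we use Lemma~\ref{L:imm}(2). The converse follows from Theorem~\ref{T:ring}.

$(2)$ We split a composition series, as in \cite[Theorem 3.1]{Cou06}. By \cite[Lemma I.7.8]{FuSa01}, $M$ has a finite chain of pure submodules with cyclic factors $R/B_k$, and the proper $B_k$ form by definition its annihilator sequence. There are $\dim M/PM\leq n$ nonzero factors. Adding zero factors and renumbering, we may assume $B_1\subseteq\dots\subseteq B_n$. After tensoring with $S$ the chain splits over $S$, since each $S/B_kS$ is linearly compact. So $S\otimes_RM\cong\oplus S/B_kS$. The $k$-th exterior power over $S$ of the right side has annihilator $B_kS$. That of the left side has annihilator $A_kS$, by flatness. Hence $B_k=A_k$. \qed

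\section{Pure-injective hulls of finitely generated modules} \label{S:fg}

In this section $R$ is an arithmetical ring. For each maximal ideal $\m$ we fix a maximal immediate extension $S_\m$ of $R_\m$. For an $R$-module $G$ we put
\[G(\m)=S_\m\otimes_RG,\qquad\Pi(G)=\prod_\m G(\m),\qquad\Sigma(G)=\bigoplus_\m G(\m).\]
These are exact functors of $G$. The submodule $\Sigma(G)$ is pure in $\Pi(G)$. The natural map $G\rightarrow\Pi(G)$ is injective for all $G$. It is pure, because $\Pi$ commutes with tensoring by finitely presented modules.

If $M$ is generated by $n$ elements and $A_k=\mathrm{ann}\,\Lambda^kM$, then Corollary~\ref{C:local} gives
\begin{equation} \label{E:local}
M(\m)\cong\oplus_{k=1}^nS_\m/A_kS_\m.
\end{equation}
In particular $M(\m)$ is linearly compact over $S_\m$, and $\Pi(M)$ is pure-injective.

The following lemma will be our test for minimality.

\begin{lemma} \label{L:nak}
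Let $H$ be a submodule of $\Pi(R)$ such that the natural map $H\otimes_RM\rightarrow\Pi(M)$ is injective for every finitely generated $M$. Let $M$ be finitely generated, and let $X'$ be a direct summand of $X=H\otimes_RM$. If $X'=\m X'$ for each maximal ideal $\m$, then $X'=0$.
\end{lemma}
\textbf{Proof.} Suppose $0\ne x\in X'$. By Zorn's lemma there is an ideal $A$ maximal with respect to $x\notin AX$. Since $X/AX$ embeds in $\Pi(M/AM)$, some component $x_\m$ of $x$ is not in $AM(\m)$.

Decompose $x_\m$ according to (\ref{E:local}) and lift its nonzero coordinates to $S_\m$. These lifts generate an ideal $rS_\m$ with $r\in R$, and $x_\m\in rM(\m)\setminus r\m M(\m)$. Then $r\notin AR_\m$, so $AR_\m\subseteq r\m R_\m$. Hence $x\notin(A+r\m)X$, and the maximality of $A$ gives $r\m\subseteq A$. As $r\notin A$, it also gives $x\in(A+Rr)X$. Projecting onto $X'$ we get
\[x\in AX'+rX'=AX'+r\m X'\subseteq AX,\]
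a contradiction. \qed

\bigskip
Now we construct a suitable module $H$.

\begin{proposition} \label{P:H}
Suppose that $R$ is admissible and that its nilradical $N$ is prime. There is a submodule $H$ of $\Pi(R)$, containing $1$ and $\Sigma(R)$, such that $H\otimes_RM\rightarrow\Pi(M)$ is a split monomorphism for each finitely generated $M$. If $R$ is semilocal or $N=0$, one can take $H=\Pi(R)$.
\end{proposition}
\textbf{Proof.} The semilocal case is clear, so we assume that there are infinitely many maximal ideals. Put $D=R/N$ and $Q=R_N$, and let $F$ be the fraction field of $D$. Let $\Omega$ be the cofinite set of maximal ideals $\m$ with $N^2R_\m=0$. Since $\Omega\ne\emptyset$, we have $N^2Q=0$. So the valuation ring $Q$ has length at most $2$.

\textsl{Step 1.} Put $\Phi(G)=\Pi(G)/\Sigma(G)$. This is an exact functor. Each $s\notin N$ is a unit in almost all $S_\m$, so $\Phi(G)$ is a $Q$-module. In particular $\Phi(D)$ is an $F$-vector space, and the class of $1$ in it is nonzero. Choose a basis containing this class and lift it to $\Phi(R)$, lifting $1$ to $1$. We get a free $Q$-module $L$ and a homomorphism $\theta:L\rightarrow\Phi(R)$. It induces natural maps
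\[\theta_G:L\otimes_RG\rightarrow\Phi(R)\otimes_RG\rightarrow\Phi(G),\]
and $\theta_D$ is bijective.

We have $L\otimes_RD=L\otimes_RF$, and $\Phi(D)$ embeds in $\Phi(F)$. So $\theta_F$ is injective. Both $L\otimes_R-$ and $\Phi$ are exact, so by induction $\theta_G$ is injective for each $Q$-module $G$ of finite length. If $M$ is finitely generated, then $M_N$ has finite length and $L\otimes_RM=L\otimes_RM_N$. By naturality $\theta_M$ is injective. In particular $\theta$ is injective.

Let $H$ be the inverse image of $\theta(L)$ in $\Pi(R)$. If $N=0$, then $H=\Pi(R)$. The sequence $0\rightarrow\Sigma(R)\rightarrow H\rightarrow L\rightarrow0$ is pure, because $L$ is flat. For $M$ finitely generated, we tensor it with $M$ and compare with
\[0\rightarrow\Sigma(M)\rightarrow\Pi(M)\rightarrow\Phi(M)\rightarrow0.\]
It follows that $X=H\otimes_RM$ embeds in $\Pi(M)$, and that $\Pi(M)/X\cong\mathrm{coker}\,\theta_M$ is a $Q$-module.

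\textsl{Step 2.} Let $E=\prod_{\m\in\Omega}NM(\m)\subseteq\Pi(M)$. Since $\theta_D$ is onto and $\Sigma(R)\subseteq H$, we have $\Pi(R)=H+\prod_{\m\in\Omega}NS_\m$. Using an epimorphism $R^n\rightarrow M$, we deduce that $\Pi(M)=X+E$.

For $\m\in\Omega$, $NM(\m)$ is a $D$-module. It is divisible, because $sNR_\m=NR_\m$ for $s\notin N$. It is pure-injective, being linearly compact over $S_\m$. Over the Pr\"ufer domain $D$ divisible modules are absolutely pure, so $NM(\m)$ is injective. Hence $E$ is an injective $D$-module.

The quotient $E/(E\cap X)\cong\Pi(M)/X$ is torsion-free over $D$. Therefore $E\cap X$ is injective over $D$. Indeed, a homomorphism from a nonzero ideal into $E\cap X$ is multiplication by some $e\in E$, and torsion-freeness forces $e\in E\cap X$. So $E=(E\cap X)\oplus E'$ for some $E'$, and then $\Pi(M)=X\oplus E'$. \qed

\begin{theorem} \label{T:suff}
Let $R$ be admissible, let $M$ be generated by $n$ elements, and put $A_k=\mathrm{ann}\,\Lambda^kM$. Then $M\rightarrow\hR\otimes_RM$ is a pure-injective hull, and
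\[\widehat{M}\cong\hR/A_1\hR\oplus\dots\oplus\hR/A_n\hR.\]
\end{theorem}
\textbf{Proof.} The primes contained in a maximal ideal form a chain, so distinct minimal primes are comaximal. Idempotents lift modulo the nilradical, so $R$ is a finite product of admissible rings with prime nilradical. The assertions are compatible with finite products. We may therefore take $H$ as in Proposition~\ref{P:H}.

The module $X=H\otimes_RM$ is a summand of $\Pi(M)$, so it is pure-injective. Let $Y$ be either $M$ or $\Sigma(M)$. It is a pure submodule of $X$, so $X=\widehat{Y}\oplus X'$. For each $\m$, the module $X/\m X$ embeds in $\Pi(M/\m M)=M/\m M$, and $Y$ maps onto $M/\m M$. Hence $X=Y+\m X$ and $X'=\m X'$. By Lemma~\ref{L:nak}, $X'=0$.

Thus $H\otimes_RM$ is a pure-injective hull of $M$, and also of $\Sigma(M)$. Taking $M=R$ gives $H=\hR$. Finally let $M'=\oplus_{k=1}^nR/A_k$. By (\ref{E:local}), $\Sigma(M)\cong\Sigma(M')$. So their hulls $\hR\otimes_RM$ and $\hR\otimes_RM'$ are isomorphic. \qed

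\section{Two criteria for property (W)} \label{S:crit}

We turn to the converse of Theorem~\ref{T:suff}. Say that $R$ has \textbf{property $(\mathrm{W}_1)$} if $R/A\rightarrow\hR/A\hR$ is a pure-injective hull for each ideal $A$. This property follows from (W) and passes to factor rings. It implies $\hR/\m\hR=R/\m$ for each maximal ideal $\m$.

\begin{proposition} \label{P:arith}
A ring with property {\rm(W)} is arithmetical.
\end{proposition}
\textbf{Proof.} Otherwise there are a maximal ideal $\m$ and $a,b\in\m$ such that, with $C=Ra+Rb$, the space $C/\m C$ has dimension $2$ over $k=R/\m$.

For any module $G$, put $X=\hR\otimes_RG$. Then $G$ is pure in $X$ and $X=G+\m X$. Hence
\[G/\m G\cong X/\m X\quad\text{and}\quad C'G/\m CG\cong C'X/\m CX\]
for each ideal $C'$ with $\m C\subseteq C'\subseteq C$. So the dimensions of these spaces depend only on $X$.

Let $M=R^2/R(a,b)$. By (W), $\hR\otimes_RM\cong\hR\otimes_RM'$ with $M'$ a finite direct sum of modules $R/A_i$. Since $\dim M/\m M=2$, exactly two of the $A_i$ lie in $\m$, say $A_1$ and $A_2$. The other summands contribute nothing to the spaces above. The space
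\[CM/\m CM=(C/\m C)^2/k(\bar a,\bar b)\]
has dimension $3$. So, for $i=1$ or $2$, the surjection $C/\m C\rightarrow(C+A_i)/(\m C+A_i)$ kills some $\bar c\ne0$. With $C'=Rc+\m C$ we get $\dim C'M'/\m CM'\leq1$. But $\dim C'M/\m CM=2$, because the independence of $\bar a$ and $\bar b$ gives $(k\bar c)^2\cap k(\bar a,\bar b)=0$. This is a contradiction. \qed

\bigskip
For arithmetical rings we keep the notation of Section~\ref{S:fg}. The next lemma uses Osofsky's theorem \cite{Oso64}: a ring whose cyclic modules are all injective is semisimple.

\begin{lemma} \label{L:noeth}
If $R$ is arithmetical and has property $(\mathrm{W}_1)$, then its space of maximal ideals is Noetherian.
\end{lemma}
\textbf{Proof.} A strictly descending sequence of closed subsets yields maximal ideals $\m_n$ and elements $e_n\notin\m_n$ with $e_n\in\m_j$ for all $j>n$. Passing to $R/\cap_n\m_n$, we may assume $R\subseteq T=\prod_nR/\m_n$. Multiplying $e_n$ by an element of $(\cap_{j<n}\m_j)\setminus\m_n$, we see that $R$ contains $I=\oplus_nR/\m_n$.

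The ideal $I$ is generated by idempotents, so it is pure in $R$ and in $T$. The $R$-module $T$ is pure-injective and is an essential extension of $I$. So $T=\widehat{I}$ is isomorphic to a summand of $\hR$. By $(\mathrm{W}_1)$, $T/\p T$ is isomorphic to a summand of $\widehat{R/\p}$ for each prime $\p$.

Suppose that $\p$ is not maximal. Then $\widehat{R/\p}$ embeds in $\prod_{\m\supset\p}S_\m/\p S_\m$. Each factor is an immediate extension of the valuation domain $R_\m/\p R_\m$, which is not a field. So, over $R/\p$, the module $\widehat{R/\p}$ is torsion-free and has no nonzero divisible submodule. In the von Neumann regular ring $T/\p T$, non-zero-divisors are units. Hence $T/\p T$ is divisible over $R/\p$, and so it is zero.

Thus each prime of $T$ contracts to a maximal ideal of $R$. For a maximal ideal $\m$ of $R$, all primes of the reduced ring $T_\m$ therefore contain $\m$, whence $T_\m=T/\m T$. This space has dimension at most $1$ over $R/\m$, being a summand of $\widehat{R/\m}=R/\m$. So $R\rightarrow T$ is locally onto, and $R=T=\hR$.

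Now $(\mathrm{W}_1)$ says that each cyclic $T$-module is pure-injective. As $T$ is von Neumann regular, each is injective. This contradicts Osofsky's theorem. \qed

\bigskip
The following cancellation rule holds in any valuation ring $V$:
\begin{equation} \label{E:cancel}
\text{if } xy\in Vzy \text{ and } zy\ne0, \text{ then } x\in Vz.
\end{equation}
Indeed, otherwise $z=px$ with $p$ a non-unit, and $zy\in Vpzy$ forces $zy=0$.

\begin{proposition} \label{P:square}
Let $R$ be arithmetical with property $(\mathrm{W}_1)$, and let $C$ be an ideal. Then $C^2R_\m\ne0$ for only finitely many maximal ideals $\m\supseteq C$.
\end{proposition}
\textbf{Proof.} Suppose there are infinitely many such $\m$. By Lemma~\ref{L:noeth}, among the infinite sets of them there is a set $Y$ with minimal closure. Let $\p$ be the intersection of the members of $Y$. By minimality each $s\notin\p$ lies in only finitely many members of $Y$. So $\p$ is prime, and it is not maximal. Moreover $\p^2R_\m\ne0$ for all $\m\in Y$, since $C\subseteq\p$.

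\textsl{Step 1.} For $a\in\p$ put $I_a=\{x\in R\mid sx\in Ra\text{ for some }s\notin\p\}$. We claim that $a$ can be chosen so that
\begin{equation} \label{E:a}
aI_aR_\m\ne0\quad\text{for all }\m\in Y.
\end{equation}
If $\p^2R_\p\ne0$, take $a\in\p$ with $a^2\ne0$ in $R_\p$. Otherwise $\p R_\p$ is a uniserial vector space, so $\p R_\p=aR_\p$ for some $a\in\p$, and $I_a=\p$. Given $\m\in Y$, choose $b,c\in\p$ with $bc\ne0$ in $R_\m$, and write $sb=ra$ with $s\notin\p$. In $R_\m$ we have $c=sc'$ with $c'\in\p R_\m$. Then $rac'=bc\ne0$, which proves (\ref{E:a}). We fix $a$, and put $I=I_a$ and $z_{-1}=a$.

\textsl{Step 2.} We construct distinct $\m_n\in Y$ and elements $y_n,z_n\in I$, for $n\geq0$, such that, with $R_n=R_{\m_n}$:
\begin{itemize}
\item[(i)] $aR_n\subsetneq y_nR_n\subseteq z_nR_n$, and $az_n\ne0$ in $R_n$;
\item[(ii)] $y_j,z_j\in aR_n$ for $0\leq j<n$;
\item[(iii)] $z_iy_n\in a^2R_j$ for $-1\leq i<n$ and $0\leq j<n$.
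\end{itemize}
Suppose this is done for all indices $<n$. Choose $s\notin\p$ with $sy_j,sz_j\in Ra$ for $0\leq j<n$, and a new member $\m_n$ of $Y$ with $s\notin\m_n$. Then (ii) holds.

By prime avoidance there is $t\in\m_n$ outside $\p,\m_0,\dots,\m_{n-1}$. Since $t\notin\p$, we have $a\in tR_j$ for all $j\leq n$. By prime avoidance again, $ra=ta'$ for some $a'\in R$ and some $r$ outside $\m_0,\dots,\m_n$. Put $y_n=sa'\in I$. For $j<n$ we have $y_n\in saR_j$, and this gives (iii). In $R_n$ we have $aR_n=ty_nR_n$, and $a\ne0$ by (\ref{E:a}). So $aR_n\subsetneq y_nR_n$.

Finally choose $z\in I$ with $az\ne0$ in $R_n$. Let $z_n$ be whichever of $z$ and $y_n$ generates the larger ideal of $R_n$. Then (i) holds.

\textsl{Step 3.} Put
\[A=\{x\in R\mid x\in az_jR_j\text{ for all }j\geq0\}.\]
Then $z_iy_n\in A$ for $-1\leq i<n$. At $R_j$ this follows from (iii) and (i) if $j<n$, and from (ii) and (i) if $j\geq n$. Consider the following system of equations in one unknown $h$:
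\[ah=0,\qquad z_ih=z_i(y_0+\dots+y_i)\quad(i\geq0).\]
Modulo $A$, the element $y_0+\dots+y_n$ solves the first equation and those with $i\leq n$. Since $\hR/A\hR$ is pure-injective, some $h\in\hR$ solves the whole system modulo $A\hR$.

Extend $R\rightarrow\Pi(R)$ to a homomorphism $\hR\rightarrow\Pi(R)$, and let $(h_\m)$ be the image of $h$. For each $\m$ we have $ah_\m\in AS_\m$, so $h_\m\in(A:a)S_\m$ by flatness. For each ideal $B$, the induced map $\hR/B\hR\rightarrow\Pi(R/B)$ is a pure embedding on $R/B$, so it is injective by $(\mathrm{W}_1)$. Taking $B=(A:a)$ gives $h\in(A:a)\hR$.

By (\ref{E:cancel}), $(A:a)R_0\subseteq z_0R_0$, and so $(A:a)\subseteq I$. Hence $sh\in a\hR$ for some $s\notin\p$. Choose $n$ with $s\notin\m_n$, and write $S_n$ and $h_n$ for $S_{\m_n}$ and $h_{\m_n}$. Then $h_n\in aS_n$. On the other hand, the equation of index $n$ gives
\[z_n(h_n-y_0-\dots-y_n)\in az_nS_n.\]
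So $h_n-y_0-\dots-y_n\in aS_n$ by (\ref{E:cancel}). Using (ii) we obtain $y_n\in aS_n\cap R_n=aR_n$, which contradicts (i). \qed

\begin{theorem} \label{T:main}
For a commutative ring $R$ the following conditions are equivalent:
\begin{enumerate}
\item $R$ has property {\rm(W)}.
\item $R$ is arithmetical and has property $(\mathrm{W}_1)$.
\item $R$ is admissible.
\end{enumerate}
When they hold, $\widehat{M}\cong\hR\otimes_RM\cong\oplus_{k=1}^n\hR/(\mathrm{ann}\,\Lambda^kM)\hR$ for each module $M$ generated by $n$ elements.
\end{theorem}
\textbf{Proof.} Theorem~\ref{T:suff} gives $(3)\Rightarrow(1)$ and the last assertion. Proposition~\ref{P:arith} gives $(1)\Rightarrow(2)$.

$(2)\Rightarrow(3)$ By Lemma~\ref{L:noeth}, the space of maximal ideals is a finite union of irreducible closed sets. So there are finitely many primes such that each maximal ideal contains one of them. Each maximal ideal contains exactly one minimal prime. Hence there are finitely many minimal primes, and (a) holds.

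Let $\p$ be a minimal prime and $s\notin\p$. Then $s^2R_\m\ne0$ for each $\m\supseteq\p$. So Proposition~\ref{P:square} with $C=Rs$ gives (b). With $C=N$ it gives (c). \qed

\begin{corollary}
A domain $R$ has property {\rm(W)} if and only if it is a Pr\"ufer domain of finite character. In this case, and also when $R$ is a semilocal arithmetical ring, {\rm(W)} holds and $\hR$ is the ring $\prod_\m S_\m$.
\end{corollary}
\textbf{Proof.} Apply Theorem~\ref{T:main}. For the description of $\hR$, use the last assertion of Proposition~\ref{P:H} and the equality $H=\hR$ from the proof of Theorem~\ref{T:suff}, factor by factor. \qed

\bigskip
Condition (c) is independent of the others, and its exponent matters.

\begin{example}
\textnormal{For $n\geq1$ let $R=(\mathbb{Z}+X\mathbb{Q}[X])/X^n\mathbb{Q}[X]$. This is a factor of a B\'ezout domain, so it is arithmetical, and $R/N=\mathbb{Z}$. Thus (a) and (b) hold. If $n\leq2$, then $N^2=0$. If $n\geq3$, then $N^2R_\m\ne0$ for every maximal ideal $\m$. So $R$ has property (W) exactly when $n\leq2$.}
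\end{example}

\begin{thebibliography}{99}
\bibitem{Bou83} N.~Bourbaki, \emph{Alg\`ebre commutative, Chapitres 8 et 9}, Masson, Paris, 1983.

\bibitem{Cou06} F.~Couchot, Pure-injective hulls of modules over valuation rings, \emph{J. Pure Appl. Algebra} 207 (2006), 63--76. Statements are numbered as in the preprint arXiv:math/0411482.

\bibitem{Cou11} F.~Couchot, Indecomposable injective modules of finite Malcev rank over local commutative rings, arXiv:1108.5708.

\bibitem{Fac87} A.~Facchini, Relative injectivity and pure-injective modules over Pr\"ufer rings, \emph{J. Algebra} 110 (1987), 380--406.

\bibitem{FuSa01} L.~Fuchs and L.~Salce, \emph{Modules over Non-Noetherian Domains}, Math. Surveys Monogr. 84, Amer. Math. Soc., Providence, 2001.

\bibitem{FuSh89} L.~Fuchs and S.~Shelah, Kaplansky's problem on valuation rings, \emph{Proc. Amer. Math. Soc.} 105 (1989), 25--30.

\bibitem{GaRa03} O.~Gabber and L.~Ramero, \emph{Almost Ring Theory}, Lecture Notes in Math. 1800, Springer, Berlin, 2003.

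\bibitem{Ill71} L.~Illusie, \emph{Complexe cotangent et d\'eformations I}, Lecture Notes in Math. 239, Springer, Berlin, 1971.

\bibitem{Kap42} I.~Kaplansky, Maximal fields with valuations, \emph{Duke Math. J.} 9 (1942), 303--321.

\bibitem{Oso64} B.~L.~Osofsky, Rings all of whose finitely generated modules are injective, \emph{Pacific J. Math.} 14 (1964), 645--650.

\bibitem{Stacks} The Stacks Project Authors, \emph{The Stacks Project}, stacks.math.columbia.edu.

\bibitem{War69} R.~B.~Warfield, Jr., Purity and algebraic compactness for modules, \emph{Pacific J. Math.} 28 (1969), 699--719.
\end{thebibliography}
\end{document}
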